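# The first red vertex: a short proof of the Widom–Rowlinson occupancy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Perkins and Tetali proved that disjoint unions of copies of $K_{d+1}$ are the only maximisers of the Widom–Rowlinson occupancy fraction among $d$-regular graphs. We give a half-page proof, including uniqueness, which lists a closed neighbourhood in random order and looks for the first red vertex. The same argument proves the hard-core occupancy theorem for all regular graphs. With one further idea it proves the conjecture of Cohen, Perkins and Tetali on the weighted occupancy fraction with unequal activities.

## 1. Introduction

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$.

A *configuration* on a graph $G$ makes each vertex red, blue or blank, so that no red vertex is adjacent to a blue one. Given $\lambda>0$, a configuration with $k$ coloured vertices has *weight* $\lambda^k$. The *Widom–Rowlinson model* picks a configuration with probability proportional to its weight. The *occupancy fraction* $\alpha_G(\lambda)$ is the expected fraction of coloured vertices.

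**Theorem 1** (Cohen, Perkins and Tetali [3]). *For every $d$-regular graph $G$ and every $\lambda>0$,*
$$\alpha_G(\lambda)\le \alpha_{K_{d+1}}(\lambda),$$
*with equality if and only if $G$ is a disjoint union of copies of $K_{d+1}$.*

Dividing by $\lambda$ and integrating shows that $K_{d+1}$ also maximises the normalised partition function. The case $\lambda=1$ of this had been conjectured by Galvin; see [3].

### Previous proofs

The proof in [3] solves a linear program whose variables are indexed by all neighbourhood graphs with all boundary conditions. Uniqueness comes from complementary slackness and a case analysis.

The simplest proof I know of in the literature is due to Cohen, Csikvári, Perkins and Tetali [2, Section 2 and footnote 1]. It is a reduction to the hard-core occupancy theorem of Davies, Jenssen, Perkins and Roberts [4], of which it needs only the triangle-free case. Written out in full, it has four steps.

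1. Identify configurations on $G$ with independent sets in an auxiliary $(d+1)$-regular bipartite graph $G'$.
2. Let $Y$ count those neighbours of a random vertex of $G'$ that have no occupied neighbour. Use conditional independence to express the occupancy fraction in two ways in terms of $Y$.
3. Optimise, by convexity, over all laws of $Y$ for which the two expressions agree.
4. Determine which graphs $G'$ give the optimal law, and translate back to $G$.

Other short arguments, in [2] and in Sernau [6], bound the partition function or the number of configurations. These bounds are weaker than Theorem 1. Zhao [7] surveys the area.

### What is new

Section 2 proves Theorem 1 in full and quotes no result. It replaces the four steps above by one observation: *erasing a colour is always legal*. It needs no auxiliary graph, conditional independence, convexity or optimisation. The only computation is $\sum_{T\subseteq S}\lambda^{|T|}=(1+\lambda)^{|S|}$, and uniqueness is witnessed by a configuration with two coloured vertices.

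The last two sections are applications and are not needed for Theorem 1. Section 3 reproves the hard-core theorem of [4], triangles included. Section 4 proves the weighted occupancy conjecture of [3], for which I know of no earlier proof.

Averaging over a random vertex and its neighbours, and identity (1) below, are standard in the occupancy method [3, 4]. The bound obtained by summing (2) over $i$ also has counterparts in those papers. A related lemma for hypergraphs is proved by Chang, Fang, Gao and Yang [1, Lemma 2.3]. They split an event according to the first fully occupied edge, and combine this with Harris's inequality, the Kruskal–Katona theorem and a criterion of Dughmi. Here a uniformly random order and erasure suffice.

## 2. Proof of Theorem 1

Independently of the random configuration, pick a uniformly random vertex $v$ and list $N[v]$ in uniformly random order as $u_0,\dots,u_d$. Since $G$ is regular, each $u_i$ is a uniformly random vertex. By the symmetry between the colours,
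$$\Pr(u_i\text{ is red})=\Pr(v\text{ is blue})=\rho,\qquad\text{where }\rho=\alpha_G(\lambda)/2 .$$

Let $F$ be the event that the list has no red vertex, and $F_i$ the event that $u_i$ is its first red vertex. To estimate their probabilities, we compare weights with $v$ and the list fixed, and then average.

The event $F$ consists of the configurations in which $v$ is blue, together with those obtained from them by making $v$ blank. Hence
$$\Pr(F)=\Big(1+\frac1\lambda\Big)\rho. \tag{1}$$

If $u_i$ is red, then erasing all red from $u_0,\dots,u_{i-1}$ gives a configuration in $F_i$. So each configuration with $u_i$ red arises, in exactly one way, from a configuration in $F_i$ by painting red a set $T\subseteq\{u_0,\dots,u_{i-1}\}$ of blank vertices. Painting multiplies the weight by $\lambda^{|T|}$, and the sum of $\lambda^{|T|}$ over *all* subsets $T$ is $(1+\lambda)^i$. Hence
$$\Pr(F_i)\ge\frac{\rho}{(1+\lambda)^i}. \tag{2}$$

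Exactly one of $F,F_0,\dots,F_d$ occurs, so
$$1\ \ge\ \rho\,\Big(1+\frac1\lambda+\sum_{i=0}^{d}\frac1{(1+\lambda)^{i}}\Big). \tag{3}$$

If $G$ is a disjoint union of copies of $K_{d+1}$, then the list is a whole component, and a red $u_i$ excludes blue from that component. Every $T$ can then be painted, so (2) and (3) are equalities.

Otherwise some vertex has two non-adjacent neighbours, and with positive probability these are $u_0$ and $u_1$. The configuration with $u_0$ blue, $u_1$ red and all other vertices blank lies in $F_1$, and in it $T=\{u_0\}$ cannot be painted. So (2) is strict for $i=1$, and (3) is strict.

The bracket in (3) depends only on $d$ and $\lambda$, so the theorem follows. $\qquad\blacksquare$

## 3. The hard-core model

The conditional independence in step 2 of the earlier proof fails for the hard-core model on a graph with triangles. In [4] such graphs are handled by a linear program over all graphs on at most $d$ vertices, followed by a comparison of polynomial coefficients. Erasure needs no independence, so our argument covers them directly.

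**Theorem 2** (Davies, Jenssen, Perkins and Roberts [4]). *Let $G$ be $d$-regular with $d\ge1$, and let $\lambda>0$. Pick an independent set $S$ with probability proportional to $\lambda^{|S|}$, and put $\beta=\mathbb E|S|/|V(G)|$. Then*
$$\beta\le\frac{\lambda(1+\lambda)^{d-1}}{2(1+\lambda)^d-1},$$
*with equality if and only if $G$ is a disjoint union of copies of $K_{d,d}$.*

*Proof.* For a uniformly random vertex $v$, list $N(v)$ in uniformly random order as $u_0,\dots,u_{d-1}$. Read both "red" and "blue" as "in $S$". The arguments for (1) and (2) give
$$1\ge\beta\Big(1+\frac1\lambda+\sum_{i=0}^{d-1}\frac1{(1+\lambda)^i}\Big),$$
which is the stated bound. In a copy of $K_{d,d}$, if $u_i\in S$ then $S$ misses the opposite side. So every $T$ can be added, and equality holds for disjoint unions of such copies.

Conversely, suppose that for some list there is a vertex $z\in N(u_0)\setminus N(u_1)$, possibly $z=u_1$. The independent set $\{u_1,z\}$ lies in $F_1$ and $u_0$ cannot be added to it, so the bound is strict. Equality therefore forces any two vertices with a common neighbour to have the same neighbourhood. Then, for each edge $vw$, the sets $N(v)$ and $N(w)$ are the two sides of a component $K_{d,d}$. $\qquad\blacksquare$

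## 4. Unequal activities

Now give a configuration the weight $a^{\#\text{red}}\,b^{\#\text{blue}}$, where $a,b>0$. Let $\alpha^R_G$ and $\alpha^B_G$ be the expected fractions of red and blue vertices.

The maximality statement below is the second conjecture in [3, Section 3]. As shown there, it implies the corresponding inequality for partition functions. That consequence was proved in [2].

**Theorem 3.** *For all $a,b>0$, the weighted occupancy fraction*
$$\frac{b\,\alpha^R_G+a\,\alpha^B_G}{a+b}$$
*is maximised over $d$-regular graphs $G$ exactly by the disjoint unions of copies of $K_{d+1}$.*

*Proof.* The case $d=0$ is trivial, so let $d\ge1$. By symmetry assume $a\ge b$. Put
$$q=\frac1{1+a},\qquad s=\frac1{1+b},\qquad t=\frac qs,\qquad\text{so that}\quad 0<q<t\le1 .$$
For a uniformly random vertex $v$, let
$$x=\Pr(N[v]\text{ has no blue vertex}),\qquad y=\Pr(N[v]\text{ has no red vertex}).$$
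As in (1), we have $\alpha^R_G=aqx$ and $\alpha^B_G=bsy=(1-s)y$. Thus $b\,\alpha^R_G+a\,\alpha^B_G=abs\,(tx+y)$, and we must maximise $tx+y$.

**Step 1: the first blue vertex.** The proof of (2) involves only the activity of the erased colour. Applied to blue, it gives $1\ge x+\alpha^B_G\sum_{i=0}^d s^i$, that is,
$$x+(1-s^{d+1})\,y\le1 . \tag{4}$$
As in Section 2, equality holds exactly for disjoint unions of copies of $K_{d+1}$.

**Step 2: a sharper bound for red.** Call a vertex *free* if its closed neighbourhood has no blue vertex. Let $I$ be the indicator that $v$ is free, and let $J$ be the number of free neighbours of $v$. By regularity, $\mathbb EI=\mathbb E[J/d]=x$. Put
$$\varepsilon=\mathbb E\big[I\,(1-J/d)\big]\ge0 .$$
For $z>0$, the convexity of $j\mapsto z^j$ on $[0,d]$ gives
$$z^J\le z^d+(1-z^d)(1-J/d). \tag{5}$$

Given the set of blue vertices, the free vertices are red independently with probability $1-q$, and no other vertex is red. So $y=\mathbb E[q^Iq^J]$. Substituting $q^I=1-(1-q)I$ and applying (5) with $z=q$, we get
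$$y\le 1-(1-q^{d+1})\,x-(1-q)(1-q^d)\,\varepsilon . \tag{6}$$

**Step 3: red dominates blue.** Fix $v$. For a configuration $\sigma$ on $G-N[v]$, let $w(\sigma)$ be its weight. Let $j(\sigma)$ count the vertices of $N(v)$ with no blue neighbour in $\sigma$, and let $k(\sigma)$ count those with no red neighbour in $\sigma$. We claim that
$$\sum_\sigma w(\sigma)(1+b)^{1+k(\sigma)}\le\sum_\sigma w(\sigma)(1+b)^{1+j(\sigma)} . \tag{7}$$

We use the standard cluster description of the model (see, for example, [5]). Draw $\sigma$ with probability proportional to $w(\sigma)$ and condition on its set of coloured vertices. The components $C$ of the subgraph induced by this set are monochromatic. Their colours are independent, and $C$ is blue with probability
$$\pi_C=\frac{b^{|C|}}{a^{|C|}+b^{|C|}}\le\frac12 .$$
So the blue set includes the components independently with probabilities $\pi_C$, while the red set includes them independently with probabilities $1-\pi_C\ge\pi_C$. Hence the red set stochastically dominates the blue set. Now $k$ is a decreasing function of the red set, and $j$ is the same function of the blue set. This proves (7).

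The extensions of $\sigma$ to $G$ with no red vertex in $N[v]$ have total weight $w(\sigma)(1+b)^{1+k(\sigma)}$. The extensions with $I=1$ have total weight $w(\sigma)(1+a)^{1+j(\sigma)}$, and all of them have $J=j(\sigma)$. Divide (7) by the total weight of all configurations on $G$, use $1+b=t(1+a)$, and average over $v$. Together with (5) for $z=t$, this gives
$$y\le\mathbb E\big[I\,t^{1+J}\big]\le t^{d+1}x+t(1-t^d)\,\varepsilon . \tag{8}$$

**Step 4: combining the bounds.** Add $t$ times (6) to $1-t$ times (8). The coefficient of $\varepsilon$ on the right is
$$t\big[(1-t)(1-t^d)-(1-q)(1-q^d)\big],$$
which is negative because $q<t\le1$. Therefore
$$cx+y\le t,\qquad\text{where}\quad c=t(1-q^{d+1})-(1-t)\,t^{d+1}<t . \tag{9}$$

For a disjoint union of copies of $K_{d+1}$ we have $x=(1+a)^{d+1}/Z$ and $y=(1+b)^{d+1}/Z$, where $Z=(1+a)^{d+1}+(1+b)^{d+1}-1$. Then $y=1-(1-q^{d+1})x$ and $y=t^{d+1}x$, so (9) is an equality.

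Finally, write (4) as $c'x+y\le c'$, where $c'=1/(1-s^{d+1})>1\ge t$. Since $c<t<c'$, there is a $\theta\in(0,1)$ with $t=\theta c+(1-\theta)c'$. Hence
$$tx+y\le\theta t+(1-\theta)c' .$$
The right side depends only on $a$, $b$ and $d$. For disjoint unions of copies of $K_{d+1}$, both (4) and (9) are equalities, so this bound is attained. For every other $d$-regular graph (4) is strict, so it is not attained. $\qquad\blacksquare$
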